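\documentclass[12pt,aps,pre,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Disconnected clusters of infection at and beyond the critical point\\ of the disordered contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations and strong-disorder renormalization indicate that a critical infection in a heterogeneous lattice lives on a cluster whose parts do not touch. We prove that the infection is disconnected, for the disordered contact process itself, in every dimension $d\ge2$ and for sufficiently strong disorder. The sizes of the connected components of the infected set, and of the set of sites with appreciable occupation probability, have exponential tails. This is not tied to the critical point. It holds down to a recovery rate that is below the critical one by a factor exponential in the disorder strength, so there is a phase in which the infection survives without percolating. All but an exponentially small fraction of the infection sits on one fixed set of finite islands, determined locally by the rates. In a sample of linear size $L$ the components have $O(\ln L)$ sites, and an infection that lasts for a time $\tau$ has at least of the order of $\ln\tau/\ln L$ of them. For bounded logarithmic rates the results hold for ordinary lattice connectivity. For power-law rates an arbitrarily small fraction of the weakest bonds is disregarded.
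\end{abstract}

\maketitle

\section*{Introduction}

An infection passes only between neighbours, so one expects the region in which it persists to be connected. Kov\'acs and Juh\'asz \cite{KJ} found that quenched disorder overturns this expectation. They compared quasi-stationary simulations of the disordered contact process (DCP) with the strong-disorder renormalization group (SDRG) in up to three dimensions. At criticality, both methods placed the activity on a strongly correlated set of sites broken into many separate pieces. This evidence comes from finite samples and from decimation rules whose errors are not controlled.

Here we prove that the activity is disconnected, in all dimensions $d\ge 2$, and we bound the size of the pieces. The result covers instantaneous configurations as well as density profiles, and it extends well into the active phase. The proof needs neither the location of the critical point nor any critical exponent. It shows that long connected chains of active sites would let the infection survive with room to spare, which cannot happen near the threshold.

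\subsection*{The disordered contact process}

An infected site of $\Z^d$, $d\ge2$, recovers at rate $\mu$. It infects its neighbour across the bond $e$ at rate
\[
\lambda_e=e^{-\alpha\omega_e},
\]
which is the same in both directions. The parameter $\alpha$ is the strength of disorder. The $\omega_e\ge0$ are independent and identically distributed, with a finite exponential moment and a bounded density that is bounded below near $0$. The exponential law gives the distribution $\PP(\lambda<x)=x^{1/\alpha}$ used in Ref.~\cite{KJ}. The uniform law on $[0,1]$ is another example.

We write $P$ for probabilities in a fixed environment $\omega$, and $\PP,\EE$ when $\omega$ is averaged as well. The infected set at time $t$ is $\xi_t$. The density $\rho_x(t)$ is the probability $P(x\in\xi_t)$ for the fully infected initial state, and $t=\infty$ refers to the stationary state reached from it. The critical rate $\mu_c$ is the supremum of the $\mu$ at which a single infection survives forever with positive probability. Distances $|x|$ are in the maximum norm, $B_n(x)=\{y:|y-x|\le n\}$, and $B_n=B_n(0)$.

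Fix an integer $R\ge2$. Two sites are \emph{adjacent} if a lattice path with
\[
\sum_{e}(1+\omega_e)\le R
\]
joins them, and \emph{components} refer to this adjacency. If $\omega\le1$, all nearest neighbours are adjacent, and a larger $R$ includes any prescribed finite range. For the exponential law, all nearest neighbours are adjacent except for a fraction of at most $e^{-(R-1)}$ of the pairs.

\subsection*{Strong-disorder renormalization and earlier results}

The SDRG repeatedly removes the largest rate, either by merging two sites or by deleting one. It was developed for random quantum magnets \cite{Fisher} and carried over to the DCP in Ref.~\cite{HIV}. Its predictions agree with large-scale simulations \cite{VFM}. Disconnected SDRG clusters were observed numerically at the critical point \cite{KI10,KJ} and later in the Griffiths phase \cite{KI22}. The geometry of the renormalized network was studied in Ref.~\cite{PMC}. We do not use the decimation rules, although the ``carriers'' defined below are modelled on their merging step.

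On the rigorous side, Klein \cite{Klein} proved that the DCP has an extinction phase. For the homogeneous process, Liggett and Steif \cite{LS} asked whether the stationary infection fails to percolate just inside the active phase. This was answered affirmatively for spread-out infections of large range \cite{RV} and on regular trees \cite{FJ}, and exponential decay below the planar percolation threshold was proved in Ref.~\cite{vdB}. Our first theorem gives such a separation of thresholds for the strongly disordered nearest-neighbour model in every $d\ge2$.

\subsection*{Disconnected clusters}

\begin{theorem}\label{t1}
There are $\delta,c,C,\alpha_0>0$, depending only on $d$, $R$ and the law of $\omega$, with the following property. Let $\alpha\ge\alpha_0$ and $T=e^{(R+1)\alpha}$. There are a rate $0<\mu_*\le e^{-\delta\alpha}\mu_c$ and a set $A\subset\Z^d$, in which the membership of a site depends only on the rates within distance $C$, such that for all $\mu\ge\mu_*$ and $T\le t\le\infty$:
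\begin{enumerate}
\item[(i)] For any initial state, the component of the origin in $A\cup\xi_t$ has at least $k$ sites with $\PP$-probability at most $Ce^{-ck}$.
\item[(ii)] The set $A$ contains every site with $\rho_x(t)\ge e^{-\delta\alpha}$.
\item[(iii)] If $\mu\le\mu_c$, then $\EE[\rho_0(t);\,0\notin A]\le e^{-\delta\alpha/2}\,\EE\rho_0(t)$.
\end{enumerate}
\end{theorem}

The same set $A$ serves for all these times and recovery rates. For $\mu_*\le\mu<\mu_c$ the stationary infection has positive density, yet all its components are finite. Part (ii) also covers highly correlated sites: if an infection started at $x$ occupies $y$ at time $t$ with probability at least $e^{-\delta\alpha}$, then both sites lie in $A$.

For the exponential law, one recovers plain lattice connectivity by deleting from $A$ the sites that touch a bond with $\omega_e>R-1$. Since $\rho_0(t)$ is decreasing in $\omega$, the Harris inequality shows that these sites carry a fraction of at most $2d\,e^{-(R-1)}$ of the infection.

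The second theorem concerns finite samples. It includes the quasi-stationary protocol of Ref.~\cite{KJ}, in which the recovery of the last infected site is rejected.

\begin{theorem}\label{t2}
In the setting of Theorem~\ref{t1}, consider $B_L$ with periodic boundary conditions and $\mu\ge\mu_*$. There are $c',C'>0$, independent of $L$ and $\tau$, such that:
\begin{enumerate}
\item[(a)] Start from the full state and choose $t$ uniformly in $[T,T+\tau]$. With probability tending to $1$ as $L,\tau\to\infty$, either $\xi_t$ is empty, or it has at least $c'\ln\tau$ sites and no component with more than $C'\ln L$ sites.
\item[(b)] At $\mu=\mu_*$, the process started from the full state is alive at time $e^{c'L}$ with probability tending to $1$.
\item[(c)] In the quasi-stationary state, with probability tending to $1$, the set of sites with occupation probability at least $2e^{-\delta\alpha}$ has no component with more than $C'\ln L$ sites.
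\end{enumerate}
\end{theorem}

Thus, whenever a sample has a lifetime $\tau$ with $\ln\tau\gg\ln L$, each component holds a vanishing fraction of the surviving infection. By (b), the range $\mu\ge\mu_*$ contains such lifetimes, up to $\ln\tau$ of order $L$.

\section*{Infection paths at strong disorder}

We use the graphical construction \cite{Liggett}. Every site has recovery marks at rate $\mu$, and every bond has arrows at rate $\lambda_e$ in each direction. The process in a finite box $\Lambda$ uses only the marks and arrows in $\Lambda$. Let $p_t^\Lambda(x,y)$ be the probability that it occupies $y$ at time $t$ when started from $x$. By time reversal, $p_t^\Lambda$ is symmetric, and $\rho_x(t)$ is the probability that the process on $\Z^d$ started from $x$ is alive at time $t$.

An event is increasing if adding arrows and removing marks preserve it. The Harris inequality states that increasing events are positively correlated. The same holds for decreasing events, and for events that are monotone in the same direction in $\omega$.

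The first lemma is a Poisson form of the Moore--Shannon inequality \cite{MS}.

\begin{lemma}\label{sharp}
Let an increasing event in a bounded space-time region have probability $\pi$. If all $\lambda_e$ are multiplied by $e^s$ and $\mu$ by $e^{-s}$, where $s>0$, then $\pi/(1-\pi)$ is multiplied by at least $e^s$.
\end{lemma}

\begin{proof}
Let $D_z$ be the change in the indicator of the event when an arrow or mark $z$ is added, and let $\nu$ be the Poisson intensity. The Margulis--Russo formula for Poisson processes gives $d\pi/ds=\int E|D_z|\,\nu(dz)$. The Poisson Poincar\'e inequality gives $\pi(1-\pi)\le\int E D_z^2\,\nu(dz)$; see Ref.~\cite{LP} for both. As $D_z^2=|D_z|$, we have $d\pi/ds\ge\pi(1-\pi)$.
\end{proof}

The second lemma uses the square-root trick of percolation theory. It says that an infection that very probably survives also very probably returns.

\begin{lemma}\label{return}
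If the process in $\Lambda$ started from $x$ is dead at time $t$ with probability at most $\eta$, then $p_s^\Lambda(x,x)\ge1-2\eta^{1/|\Lambda|}$ for all $s\le t$.
\end{lemma}

\begin{proof}
The Harris inequality gives $\prod_y[1-p^\Lambda_{s/2}(x,y)]\le\eta$. So some $y$ has $p^\Lambda_{s/2}(x,y)\ge1-\eta^{1/|\Lambda|}$, and $p_s^\Lambda(x,x)\ge p_{s/2}^\Lambda(x,y)^2$.
\end{proof}

\subsection*{An effective distance}

Assume $\mu\le1$. Along a self-avoiding path of $k$ bonds, the infection is transmitted within unit time with probability at least
\begin{equation}\label{crude}
c_k\exp\Big(-\alpha\sum_e\omega_e\Big),
\end{equation}
where $c_k>0$ depends only on $k$. To see this, forbid marks on the path and require one suitable arrow in each of $k$ consecutive time intervals.

Define $\ell_\Lambda(x,x)=0$ and, for $x\ne y$,
\[
\ell_\Lambda(x,y)=\frac1\alpha\min_{t\ge2}\ln\frac{t}{p_t^\Lambda(x,y)} .
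\]
This is a metric, because $p^\Lambda_{t+s}(x,z)\ge p^\Lambda_t(x,y)p^\Lambda_s(y,z)$ and $t+s\le ts$ for $t,s\ge2$. It decreases with $\Lambda$ and increases with each $\omega_e$.

Suppose that $x$ infects $y$ by time $t$ with probability at least $a$. The site $y$ then stays infected for three time units with probability at least $e^{-3}$, so $\int_2^{t+3}p_s^\Lambda(x,y)\,ds\ge ae^{-3}$. Therefore
\begin{equation}\label{hit}
\ell_\Lambda(x,y)\le\alpha^{-1}\ln\big[e^3(t+3)^2/a\big].
\end{equation}
In particular, $\ell_\Lambda(x,y)\le\sum_e\omega_e+O(1/\alpha)$ for any fixed path from $x$ to $y$ in $\Lambda$.

We say that $x$ is \emph{$g$-linked} to $y$ in $\Lambda$ if the process in $\Lambda$ started from $x$ infects $y$ by time $e^{\alpha g}$ with probability at least $e^{-\alpha g}$. Links tolerate a large increase of the recovery rate.

\begin{lemma}\label{stable}
Let $\delta_\Lambda=2^{-|\Lambda|-1}$, and suppose that $\ell_\Lambda(x,y)\le g$ at the rate $\mu$. If $\alpha$ is large enough, depending only on $g$, then $x$ is $(g+1)$-linked to $y$ in $\Lambda$ at the rate $\mu e^{\alpha\delta_\Lambda}$.
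\end{lemma}

\begin{proof}
Let $\psi(\mu)$ be the probability that $y$ is infected before an independent exponential clock of mean $e^{\alpha g}$ rings. Some $t\le e^{\alpha g}$ has $p_t^\Lambda(x,y)\ge2e^{-\alpha g}$, so $\psi(\mu)\ge(2/e)e^{-\alpha g}$.

The quantity $\psi$ is an absorption probability of a Markov chain with at most $2^{|\Lambda|}$ transient states. By the spanning-forest formula \cite[Ch.~6, Sec.~3]{FW}, it is a ratio of two sums of products of transition rates, with one factor for each transient state. Both sums are polynomials in $\mu$ with nonnegative coefficients and degree at most $2^{|\Lambda|}$. Hence $\psi(\mu e^{\alpha\delta_\Lambda})\ge e^{-\alpha/2}\psi(\mu)$. The clock rings after time $e^{\alpha(g+1)}$ with probability $\exp(-e^\alpha)$, which is negligible.
\end{proof}

\subsection*{Lifetimes of merged clusters}

Fix $u>0$ and positive numbers $g_1,g_2,g_3$ with $g_{i+1}\ge3g_i$. A \emph{carrier} of depth $0$ is a single site, and its \emph{strength} is $u$. A carrier $H\subset\Lambda$ of depth $i\in\{1,2,3\}$ is a disjoint union of one or more carriers of depth $i-1$, called its parts, such that
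\begin{itemize}
\item every part has strength at least $6g_i$;
\item every site of $H$ is $g_i$-linked in $\Lambda$ to every other site of $H$.
\end{itemize}
The strength $r(H)$ is half the sum of the strengths of the parts. A set is \emph{lit} when it contains an infected site.

\begin{lemma}\label{carrier}
Let $\mu\le e^{-\alpha u}$. If a carrier $H$ is lit at time $0$, the process in $\Lambda$ keeps it lit until $t_*=e^{\alpha r(H)/2}$ with probability $1-o(1)$ as $\alpha\to\infty$. The error bound depends only on $|\Lambda|$, $u$ and the $g_i$.
\end{lemma}

\begin{proof}
Depth $0$ is immediate, and we use induction on the depth. Put $w_0=0$ and $w_i=e^{3\alpha g_i}$. Below, $F$ is $H$ or any carrier used to build it, $i$ is its depth, and $F'$ is a part of $F$.

\emph{Parts are relit.} Cut time into slots of length $w_i/2$. Suppose that $F$ is lit at the start of an interval of length $2e^{\alpha g_i}$. With conditional probability at least $\frac12e^{-\alpha g_i}$, the part $F'$ is reached in the first half of the interval and then stays lit for a time $w_{i-1}\le e^{\alpha g_i}$. This uses the link and the induction hypothesis.

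A slot contains $\lfloor e^{2\alpha g_i}/4\rfloor$ such intervals. So the probability that $F$ is lit throughout a slot, while $F'$ is not lit for any stretch of length $w_{i-1}$ in it, is at most $\exp(-e^{\alpha g_i}/10)$. Since $r(H)\le u|\Lambda|$, with probability $1-o(1)$ this occurs for no pair $F,F'$ and no slot before $t_*$. Call this event $\mathcal G$.

\emph{Patterns of marks are rare.} A site has a \emph{pattern} in a time interval $I$ if it has a mark in $I$. For $i\ge1$, the carrier $F$ has a pattern in $I$ if there is an interval $J=[lw_i,(l+2)w_i]$, with integer $l\ge0$, that meets $I$ and in which all its parts have patterns. Patterns of disjoint carriers are independent. We claim that for $|I|\ge w_i$,
\begin{equation}\label{pattern}
P(F\text{ has a pattern in }I)\le C|I|\,e^{-\alpha r(F)},
\end{equation}
with $C$ depending only on $|\Lambda|$. This is clear at depth $0$. At depth $i$ there are at most $4|I|$ choices of $J$. For each of them, a part contributes a factor of at most $2Cw_ie^{-\alpha r(F')}\le2Ce^{-\alpha r(F')/2}$, and Eq.~(\ref{pattern}) follows with a larger constant.

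\emph{Going out requires a pattern.} Say that $F$ \emph{goes out} at $t$ if it is lit throughout $[t-w_i,t)$ and is not lit at $t$. At depth $0$ this means a recovery at $t$. Suppose that $\mathcal G$ holds and $F$ goes out at $t\le t_*$. The interval $[t-w_i,t)$ contains a slot, in which each part is lit for a stretch of length $w_{i-1}$. No part is lit at $t$, so each part goes out during $[t-w_i,t]$. This interval lies in one of the intervals $J$. By induction, $F$ has a pattern in every interval that contains $t$.

Finally, let $i$ be the depth of $H$. By the induction hypothesis, one part of $H$ stays lit until $w_i$ with probability $1-o(1)$. If $t_*>w_i$, the carrier can then fail only by going out before $t_*$. On $\mathcal G$ this requires a pattern in $[0,t_*]$, which has probability at most $Ce^{-\alpha r(H)/2}=o(1)$.
\end{proof}

\section*{Comparison of connected activity with survival}

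Call $\mu$ \emph{strongly active} if the process on $\Z^d$ can survive and if, for some $c>0$, the process in $B_L$ started from the full state is alive at time $e^{cL}$ with $\PP$-probability tending to $1$. Let $\mu_0$ be the supremum of these rates. Clearly $\mu_0\le\mu_c\le 2d$. Also $\mu_0>0$. Indeed, the bonds with $\omega_e\le D$ percolate for large $D$, and on a path of such bonds the process has both properties when $\mu$ is small \cite{Liggett}.

For an integer $j$, put
\[
\delta=1/j,\qquad \varepsilon=e^{-\delta\alpha},\qquad \mu_*=\varepsilon\mu_0,\qquad T=e^{(R+1)\alpha}.
\]
For $n\ge R$, let $E_x$ be the event that the process in $B_n(x)$ started from $x$ either is alive at time $T$ or reaches distance $n$ from $x$ by then. Define
\[
h_x=P(E_x)\ \text{ at }\mu=\mu_*,\qquad A_n=\{x:h_x\ge\varepsilon\}.
\]
A set \emph{crosses at scale $n$} if it contains a chain of adjacent sites from $B_n$ to the complement of $B_{2n}$. We stop such a chain at its first exit from $B_{2n}$, so it lies in $B_{3n}$. Let $c_0=(e^23^d)^{-4^d}$.

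\begin{proposition}\label{crit}
There is a $j$ such that, for every $\alpha\ge j^2$, some $n\in[R,j]$ satisfies
\[
\PP(A_n\text{ crosses at scale }n)\le c_0/2.
\]
\end{proposition}

Suppose that this is false. Then for every $j\ge R$ there is an $\alpha=\alpha_j\ge j^2$ at which the crossing probability exceeds $c_0/2$ for all $n\in[R,j]$. We will find a strongly active rate above $\mu_0$. In the rest of this section, $o(1)$ refers to $j\to\infty$ with all lengths fixed. Note that $\varepsilon=o(1)$.

We first check that $\mu_*$ is exponentially small. Choose $0<u<1/4$ with $2d|B_R|\,\PP(\omega\le4u)<c_0/2$. If $\mu_*\ge e^{-2\alpha u}$ and $j$ is large, a site whose bonds all have $\omega_e>4u$ satisfies
\[
h_x\le e^{-\mu_*T}+2d\,e^{-4\alpha u}/\mu_*<\varepsilon .
\]
The crossing probability at $n=R$ would then be below $c_0/2$. Hence $\mu_*<e^{-2\alpha u}$ for all large $j$.

Apply Lemma~\ref{sharp} with $s=2\delta\alpha$, and rescale time to restore the infection rates. For every $x\in A_n$, the event $E_x$ then has probability at least $1-\varepsilon$ with the parameters
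\[
\mu'=\mu_*e^{-4\delta\alpha},\qquad T'=Te^{2\delta\alpha}.
\]
All distances $\ell$ below are computed at the rate $\mu'$.

\subsection*{Connected activity conducts}

Let $g=4R+6$. A \emph{conductor} is a subset of $B_{4n}$ that has at least $n/R$ sites, contains two sites at distance at least $n$, and has $\ell_{B_{4n}}$-diameter at most $g$. We show that, for fixed $n$ and large $j$, a crossing of $A_n$ produces a conductor. Let $x_0,x_1,\dots$ be the distinct sites of a crossing chain.

Suppose first that from some $x_i$ the process reaches distance $n$ by time $T'$ with probability at least $1/2$. Then at each distance $0,1,\dots,n$ from $x_i$ there is a site that is infected by time $T'$ with probability at least $1/(2|B_n|)$. By Eq.~(\ref{hit}), these sites are within $\ell$-distance $2R+3$ of $x_i$. They form a conductor.

Suppose instead that this holds for no $x_i$. The complement of $E_{x_i}$ is the intersection of two decreasing events, one of which now has probability above $1/2$. By the Harris inequality, the process in $B_n(x_i)$ is dead at time $T'$ with probability at most $2\varepsilon$. Lemma~\ref{return} and Markov's inequality show that, with probability $1-o(1)$, the site $x_i$ is infected during at least half of $[0,T']$.

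On that event there are at least $T'/2$ stopping times, at least one time unit apart, at which $x_i$ is infected. By Eq.~(\ref{crude}), each of them leads to the infection of $x_{i+1}$ within unit time with conditional probability at least $ce^{-\alpha R}$. Since $T'e^{-\alpha R}\to\infty$, the site $x_i$ infects $x_{i+1}$ by time $T'+1$ with probability $1-o(1)$.

By the strong Markov property, $x_0$ infects any given $x_i$ by time $|B_{3n}|(T'+1)$ with probability $1-o(1)$. Equation~(\ref{hit}) shows that the chain itself is a conductor. In both cases we conclude that, for every $n\ge R$ and all large $j$,
\begin{equation}\label{cond}
\PP(B_{4n}\text{ contains a conductor})\ge c_0/2 .
\end{equation}

\subsection*{Effective distances are sublinear}

We next show that, along a subsequence of $j$, the following holds. For every $\eta>0$, every $N\ge N_0(\eta)$ and all large $j$,
\begin{equation}\label{sub}
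\PP\Big(\max_{x,y\in B_N}\ell_{B_{2N}}(x,y)<\eta N\Big)\ge1-\eta .
\end{equation}
The argument follows the usual proof of the shape theorem in first-passage percolation \cite{CD}.

The countable array of all $\omega_e$ and all $\ell_\Lambda(x,y)$ is tight, so it converges in law along a subsequence. The limits $\ell^*_\Lambda$ are pseudometrics that decrease with $\Lambda$. They are bounded by the sum of the $\omega_e$ along any path in $\Lambda$. The limiting array is invariant under the lattice symmetries, and its parts that belong to disjoint regions are independent. It is therefore ergodic under every nonzero shift.

Let $\ell^*=\inf_\Lambda\ell^*_\Lambda$. By Kingman's theorem \cite{Kingman}, for each $v\in\Z^d$ the ratio $\ell^*(0,sv)/s$ converges almost surely and in mean to a constant $m(v)$ as $s\to\infty$. The function $m$ is homogeneous, subadditive and invariant under the lattice symmetries. Adding to $v$ its reflection in a coordinate axis shows that $m(v)\ge m(e_1)|v|$.

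Consider the grid $s\Z^d$ with $s=\lceil\eta n\rceil$. The exponential moment of $\omega$ and a union bound give the following fact. With probability tending to $1$ as $n\to\infty$, every site of $B_{4n}$ is joined to a nearest grid point by a shortest lattice path with $\sum\omega_e\le Cs$. The constant $C$ does not depend on $\eta$.

Suppose that $m(e_1)>0$. For fixed $\eta$ only a bounded number of grid points are involved, so Kingman's theorem applies to all pairs of them at once. With probability tending to $1$, any two sites of $B_{4n}$ at distance at least $n$ then satisfy
\[
\ell^*(x,y)\ge m(e_1)n/4-2Cs>g,
\]
provided that $\eta$ is small. But the existence of such a pair with $\ell_{B_{4n}}\le g$ is a closed event. By Eq.~(\ref{cond}) it has probability at least $c_0/2$ in the limit, for every $n$. Hence $m(e_1)=0$.

Given $\eta$, we can now choose $s_0$ and then a box $\Lambda$ with $\EE\,\ell^*_\Lambda(0,s_0e_1)<\eta s_0$. Take a grid whose mesh $s$ is the least multiple of $s_0$ above $\eta N$. Between neighbouring grid points, concatenate translates of this distance. They form a stationary sequence with a finite range of dependence. By the law of large numbers, with probability tending to $1$, all neighbouring grid points near $B_N$ are within $\ell^*_{B_{2N}}$-distance $\eta s$.

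Together with the paths to the grid, this bounds the $\ell^*_{B_{2N}}$-diameter of $B_N$ by a constant times $\eta N$. As $\eta$ is arbitrary and the event in Eq.~(\ref{sub}) is open, Eq.~(\ref{sub}) follows.

\subsection*{Conductors collect traps}

Set
\[
g_1=u/6,\qquad g_2=3g+2,\qquad k=\lceil12g_2/u\rceil,\qquad \theta=g_1/(2k).
\]
There is a \emph{trap} at $y$ if the bonds joining the $k$ sites $y,y+e_1,\dots,y+(k-1)e_1$ all have $\omega_e\le\theta$. Let
\[
q=\PP(\omega\le\theta)^{k-1}/k,\qquad b=qc_0/(16R),\qquad g_3=qn/(12R).
\]
Of these numbers only $g_3$ depends on $n$.

Take $n$ so large that $n\ge k$ and $g_3\ge3g_2$. By Eq.~(\ref{sub}) we may also assume that the event
\[
D=\{B_{5n}\text{ has }\ell_{B_{10n}}\text{-diameter at most }g_3-1\}
\]
has probability at least $1-c_0/4$ for large $j$. Let $Z$ be the union of all conductors if $D$ holds, and let $Z$ be empty otherwise. By Eq.~(\ref{cond}), $\EE|Z|\ge c_0n/(4R)$.

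Choose a residue class modulo $k$ for the first coordinate that contains at least $\EE|Z|/k$ sites of $Z$ on average. An \emph{anchor} is a site of $Z$ in this class at which there is a trap. Different anchors have disjoint traps. The event $y\in Z$ and the presence of a trap at $y$ are both decreasing in $\omega$. By the Harris inequality, the mean number of anchors is at least $q\,\EE|Z|$.

On $D$, take a maximal family of disjoint conductors. It has at most $R|Z|/n$ members. Every anchor lies in a conductor that meets some member, and we assign it to one such member. This divides the anchors into at most $R|Z|/n$ groups, each of $\ell_{B_{4n}}$-diameter at most $3g$.

Call a group \emph{rich} if it has at least $qn/(2R)=6g_3$ anchors. The other groups contain at most $q|Z|/2$ anchors in total. So the number $G$ of anchors in rich groups satisfies
\[
\EE G\ge q\,\EE|Z|/2\ge2bn .
\]
On the other hand,
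\[
\EE G\le bn+\sum_{i\ge0}2^{i+1}bn\,\PP(G\ge2^ibn).
\]
Hence there is an $i\ge0$ with
\begin{equation}\label{rich}
\PP(G\ge M)\ge4^{-i-1},\qquad M=2^ibn .
\end{equation}
Since $G\le|B_{4n}|$, only finitely many $i$ are possible. We pass to a subsequence of $j$ along which $i$ is constant.

Let $\Lambda\supset B_{10n}$ be any fixed box, and consider the recovery rate
\[
\mu''=\mu'e^{\alpha\delta_\Lambda}.
\]
For large $n$ we have $\delta_\Lambda\le u$, so $\mu''\le e^{-\alpha u}$. At this rate, and for large $j$, the rich groups form a carrier in $\Lambda$, built as follows.
\begin{itemize}
\item By Eq.~(\ref{crude}), the sites of a trap are $g_1$-linked. A trap is thus a carrier of depth $1$ and strength $ku/2\ge6g_2$.
\item The union of the traps of a group has $\ell_\Lambda$-diameter at most $3g+2k\theta+o(1)\le g_2-1$. By Lemma~\ref{stable} it is a carrier of depth $2$. Its strength is at least its number of anchors, hence at least $6g_3$ if the group is rich.
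\item By the event $D$ and Lemma~\ref{stable}, the union of these sets over all rich groups is a carrier of depth $3$. Its strength is at least $G/2$.
\end{itemize}

\subsection*{Survival above the threshold}

Let $N=2^iKn$, where the integer $K\ge21$ will depend only on $d$. Tile the lattice by the blocks $B_N(z)$, $z\in(2N+1)\Z^d$, and put $\Lambda_z=B_{8N}(z)$. We use $\mu''$ with $\Lambda=B_{8N}$. A block is \emph{good} if both of the following hold:
\begin{itemize}
\item it contains a translate of $B_{10n}$ in which $G\ge M$;
\item $B_{4N}(z)$ has $\ell_{\Lambda_z}$-diameter at most $M/16-1$.
\end{itemize}

A block contains at least $(2^iK/21)^d$ disjoint translates of $B_{10n}$. By Eq.~(\ref{rich}) and $d\ge2$, the first condition fails with probability at most $\exp(-K^2/1764)$. The ratio $M/N=b/K$ does not depend on $n$ or $i$. So Eq.~(\ref{sub}) makes the second condition as likely as we wish if $n$ was chosen large enough.

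We now use the domination theorem of Ref.~\cite{LSS}. It states that a family of binary variables with a dependency graph of bounded degree dominates an independent family of density close to $1$, provided that each variable equals $1$ with high enough probability. Goodness depends only on the rates in $\Lambda_z$. For suitable $K$ and $n$, the good blocks therefore dominate supercritical site percolation. Almost surely there is an infinite self-avoiding path $z_0,z_1,\dots$ of good blocks. With probability tending to $1$ as $L\to\infty$, there is also such a path of length proportional to $L$ whose boxes $\Lambda_z$ lie in $B_L$.

Each good block has a carrier $H_z$ of strength at least $M/2$. Let $w=e^{\alpha M/4}$, and run the process in $\Lambda_z$ at the rate $\mu''$ from any site of $H_z$. By Lemma~\ref{carrier}, $H_z$ stays lit during $[0,w]$ with probability $1-o(1)$.

Let $z'$ be a neighbouring good block. By Lemma~\ref{stable}, every site of $H_z$ is $(M/16)$-linked to every site of $H_{z'}$. The interval $[0,w]$ allows $\lfloor e^{3\alpha M/16}\rfloor$ attempts, each with conditional probability of success at least $e^{-\alpha M/16}$. So $H_{z'}$ is reached with probability $1-o(1)$. By Lemma~\ref{carrier} it is then still lit at time $w$ with probability $1-o(1)$.

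Declare $(l,t)$ open if, from every site of $H_{z_l}$ at time $tw$, the process in $\Lambda_{z_l}$ lights the carriers of the neighbouring blocks on the path at time $(t+1)w$. Given $\omega$, these events have probability $1-o(1)$ and a dependency graph of bounded degree. They dominate oriented percolation of density close to $1$. Such percolation survives on a half-line with positive probability. On a fully occupied segment it lasts for a time exponential in the length, with probability tending to $1$ \cite{Durrett,DS}.

Thus $\mu''$ is strongly active for large $j$. But
\[
\mu''=\mu_0\,e^{\alpha(\delta_\Lambda-5/j)}>\mu_0
\]
for large $j$, since $\Lambda$ is fixed. This contradiction proves Proposition~\ref{crit}. \qed

\section*{Density profile and quasi-stationary state}

Fix $j$ as in Proposition~\ref{crit}. For each $\alpha\ge j^2$, take the corresponding $n\le j$ and put $A=A_n$.

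\subsection*{Size of the components}

We prove parts (i) and (ii) of Theorem~\ref{t1}. If $x\in\xi_t$ and $t\ge T$, an infection path can be followed backwards from $(x,t)$ for a time $T$. So the time-reversed version of $E_x$ occurs. We couple all $\mu\ge\mu_*$ by adding marks to those of rate $\mu_*$, and evaluate this reversed event at $\mu_*$. Given $\omega$, it has probability $h_x$. Hence $\rho_x(t)\le h_x$, which is (ii).

Let $O$ consist of $A$ and all sites at which the reversed event occurs, so that $A\cup\xi_t\subset O$. For large $\alpha$,
\[
\PP(O\text{ crosses at scale }n)\le c_0/2+|B_{3n}|\,\varepsilon\le c_0 .
\]
This event depends only on the rates, marks and arrows in $B_{4n}$.

Tile the lattice by translates of $B_n$. If a component of $O$ has more than $|B_{2n}|$ sites, there is a crossing around every tile that it meets. These tiles form a connected set when diagonal neighbours are allowed. There are at most $(e3^d)^l$ such sets of $l$ tiles that contain a given tile. In each of them, at least $l/4^d$ of the crossing events are independent.

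The probability of a large component at the origin that meets at least $l$ tiles is therefore at most
\[
(e3^d)^l\,c_0^{\,l/4^d}=e^{-l}.
\]
A component with $k$ sites meets at least $k/|B_n|$ tiles, and $n\le j$. This proves (i), with constants independent of $\alpha$. \qed

\subsection*{The infection stays on the islands}

To prove (iii), we show that planting a trap at a site outside $A$ increases its density by much more than the probability cost of the trap. Let $\gamma=32(R+3)/\delta$.

We first show that $\mu_c\le\alpha^{-\gamma}$ for large $\alpha$. We use the following case of Klein's theorem \cite{Klein}. Suppose that the recovery rate is $1$ and the infection rates are independent copies of $\kappa Y$, where $Y>0$ and all moments of $\ln(1+Y)$ are finite. Then the process dies out if $\kappa>0$ is small enough.

Take $\PP(Y>y)=y^{-1/(2\gamma)}$ for $y\ge1$, and fix such a $\kappa<1$. For $\kappa\le x<\alpha^\gamma$,
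\[
\PP(\alpha^\gamma\lambda_e>x)=O(\alpha^{-1}\ln\alpha),\qquad \PP(\kappa Y>x)\ge\kappa^{1/(2\gamma)}\alpha^{-1/2}.
\]
For other $x$ the comparison is trivial. So $\kappa Y$ dominates $\alpha^\gamma\lambda_e$ for large $\alpha$, and the bound on $\mu_c$ follows.

Now let $\mu_*\le\mu\le\mu_c$ and $k=\lceil4(R+3)\alpha/\ln(1/\mu)\rceil$, so that $k\le\alpha$ for large $\alpha$. Consider a straight segment of $k$ sites that starts at the origin. On each of its bonds, replace $\omega_e$ by the minimum of $\omega_e$ and an independent copy conditioned to be at most $1/\alpha$. Primes denote this planted environment. Its law has a density with respect to the original law that is at most
\begin{equation}\label{cost}
\big[1+1/\PP(\omega\le1/\alpha)\big]^{k-1}\le\alpha^{2(k-1)}\le e^{\delta\alpha/4}.
\end{equation}

All infection rates on the segment are now at least $1/e$. We claim that the planted process started from the origin satisfies
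\begin{equation}\label{hold}
P(0\in\xi'_s)\ge5/6\qquad\text{for all }s\le e^{(R+2)\alpha}.
\end{equation}
Cut time into windows of length $w=\mu^{-1/2}$, and cut each window into $k$ pieces. An interval of length $w/k$ is \emph{sweeping} if each of its $k$ equal subintervals contains arrows in both directions on every bond of the segment. In a sweeping interval without marks, any infected site of the segment infects all the others.

An interval fails to be sweeping with probability at most $2k^2\exp(-w/(ek^2))\le e^{-\alpha^2}$. Two consecutive windows contain at least $k$ marks on the segment with probability at most
\[
(2k\mu w)^k/k!\le\mu^{k/4}\le e^{-(R+3)\alpha}.
\]
So, with probability $1-o(1)$, neither failure occurs for any piece or pair of windows up to time $e^{(R+2)\alpha}$, and the origin has no mark in the first window.

On this event the segment never empties. If it is lit throughout one window, it is filled during a piece without marks. Some site then has no mark in that window or the next, so the segment is lit throughout the next window as well. For a given $s>w$, the interval $[s-w/k,s]$ is sweeping and free of marks with probability $1-o(1)$. This proves Eq.~(\ref{hold}).

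Suppose now that $0\notin A$, and let $l_0=\lfloor1/(2\varepsilon)\rfloor$. Couple the two environments so that the planted one has the same marks and more arrows. For $0\le l<l_0$, \emph{trial $l$} is the process in the original environment started from the origin at time $lT$. It \emph{fails} if the corresponding time shift of $E_0$ does not occur. Failure is decided by time $(l+1)T$ and has probability at least $1-\varepsilon$.

Consider the event that trials $0,\dots,l-1$ fail, that $0\in\xi'_{lT}$, and that trial $l$ lives for a time $t$. These events are disjoint for different $l$, because a trial that lives for $t\ge T$ does not fail. Each of them implies that the planted process is alive at time $t$. By Eq.~(\ref{hold}) and independence after time $lT$, each has probability at least
\[
(1-l\varepsilon-1/6)\,\rho_0(t)\ge\rho_0(t)/3 .
\]
Thus $\rho'_0(t)\ge l_0\,\rho_0(t)/3$ whenever $0\notin A$. Averaging and using Eq.~(\ref{cost}), we obtain
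\[
\EE[\rho_0(t);\,0\notin A]\le\frac3{l_0}\,e^{\delta\alpha/4}\,\EE\rho_0(t)\le e^{-\delta\alpha/2}\,\EE\rho_0(t)
\]
for large $\alpha$. This completes the proof of Theorem~\ref{t1}. \qed

\subsection*{Finite samples}

Define $A$ and $O$ on the torus in the same way. The event that a site lies in a component with at least $C'\ln L$ sites depends only on a neighbourhood of radius $O(\ln L)$. It therefore has the same probability as on $\Z^d$. By a union bound, for large $C'$ and with probability tending to $1$, the set $O$ has no such component.

For the lower bound in Theorem~\ref{t2}(a), put $\beta=(1-e^{-\mu_*})e^{-2d}$. From a state with at most $k$ infected sites, the process dies within unit time with probability at least $\beta^k$. It can die only once, so
\[
\int_0^\infty P(0<|\xi_t|\le k)\,dt\le\beta^{-k}.
\]
Taking $k=\ln\tau/(2\ln(1/\beta))$ and dividing by $\tau$ proves (a). Part (b) holds because $\mu_*<\mu_0$.

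For (c), start the quasi-stationary process in its stationary law $\pi$. If $x$ is infected at time $T$, then either the reversed event $E_x$ occurs or a recovery was rejected in $B_n(x)$ during $[0,T]$. Rejections occur at a total rate of at most $\mu$. Hence
\[
\sum_x\big(\pi(x\in\xi)-h_x\big)_+\le\mu T|B_n| .
\]
At most $\mu T|B_n|/\varepsilon$ sites outside $A$ can therefore have occupation probability at least $2\varepsilon$. This number does not depend on $L$, and each such site joins at most $|B_R|$ components of $A$. The bound on the components of $A$ now gives (c). \qed

\section*{Discussion}

We have shown that a strongly disordered infection is spatially disconnected near its threshold in every dimension $d\ge2$. This gives a proof of the geometric claim of Ref.~\cite{KJ} that is independent of the SDRG approximation, and it adds an exponential bound on the sizes of the pieces. Disconnection also does not single out the critical point. Throughout the range $\mu_*\le\mu<\mu_c$ the infection persists forever, and almost all of it sits on finite islands. The sites between the islands transmit the infection but are seldom occupied.

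The results have definite limits. The constants $\alpha_0$ and $\delta$ come from a compactness argument and are not explicit, so we cannot say whether the value $\alpha=4$ simulated in Ref.~\cite{KJ} is covered. For unbounded $\omega$, the weakest bonds are excluded from the definition of adjacency, with a fraction that can be made arbitrarily small by increasing $R$ and $\alpha$.

We do not prove that a single cluster dominates a critical sample, and we do not determine its fractal dimension. At $\mu=\mu_c$ exactly, the bound $O(\ln L)$ on the components is unconditional. The divergence of their number uses $\ln\tau\gg\ln L$, which we prove near the lower end of the range but not at $\mu_c$. There it would follow from the activated scaling seen in simulations \cite{VFM}.

Networks with long-range links and the random transverse-field Ising model are not treated here. The latter would require substitutes for Lemmas~\ref{stable} and~\ref{carrier}, which rely on the Markov dynamics.

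\section*{Data availability}
The work is analytical, and no data were generated.

\begin{thebibliography}{99}

\bibitem{KJ} I. A. Kov\'acs and R. Juh\'asz, Emergence of disconnected clusters in heterogeneous complex systems, Sci. Rep. \textbf{10}, 21874 (2020); arXiv:2012.00447.

\bibitem{Fisher} D. S. Fisher, Critical behavior of random transverse-field Ising spin chains, Phys. Rev. B \textbf{51}, 6411 (1995).

\bibitem{HIV} J. Hooyberghs, F. Igl\'oi and C. Vanderzande, Strong disorder fixed point in absorbing-state phase transitions, Phys. Rev. Lett. \textbf{90}, 100601 (2003).

\bibitem{VFM} T. Vojta, A. Farquhar and J. Mast, Infinite-randomness critical point in the two-dimensional disordered contact process, Phys. Rev. E \textbf{79}, 011111 (2009).

\bibitem{KI10} I. A. Kov\'acs and F. Igl\'oi, Renormalization group study of the two-dimensional random transverse-field Ising model, Phys. Rev. B \textbf{82}, 054437 (2010).

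\bibitem{KI22} I. A. Kov\'acs and F. Igl\'oi, Geometry of rare regions behind Griffiths singularities in random quantum magnets, arXiv:2201.07074 (2022).

\bibitem{PMC} A. Pandey, A. Mahadevan and A. Cowsik, Random geometry at an infinite-randomness fixed point, arXiv:2304.10564 (2023).

\bibitem{Klein} A. Klein, Extinction of contact and percolation processes in a random environment, Ann. Probab. \textbf{22}, 1227 (1994).

\bibitem{LS} T. M. Liggett and J. E. Steif, Stochastic domination: the contact process, Ising models and FKG measures, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42}, 223 (2006).

\bibitem{RV} B. R\'ath and D. Valesin, On the threshold of spread-out contact process percolation, arXiv:1912.09825.

\bibitem{FJ} J. Fernley and E. Jacob, Percolation of the contact process on the regular tree, arXiv:2609.09972 (2026).

\bibitem{vdB} J. van den Berg, Sharpness of the percolation transition in the two-dimensional contact process, Ann. Appl. Probab. \textbf{21}, 374 (2011).

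\bibitem{Liggett} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes} (Springer, Berlin, 1999).

\bibitem{MS} E. F. Moore and C. E. Shannon, Reliable circuits using less reliable relays, J. Franklin Inst. \textbf{262}, 191 (1956).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chs.~18 and 19.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, Berlin, 2012).

\bibitem{CD} J. T. Cox and R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, Ann. Probab. \textbf{9}, 583 (1981).

\bibitem{Kingman} J. F. C. Kingman, Subadditive ergodic theory, Ann. Probab. \textbf{1}, 883 (1973).

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, Ann. Probab. \textbf{25}, 71 (1997).

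\bibitem{Durrett} R. Durrett, Oriented percolation in two dimensions, Ann. Probab. \textbf{12}, 999 (1984).

\bibitem{DS} R. Durrett and R. H. Schonmann, The contact process on a finite set. II, Ann. Probab. \textbf{16}, 1570 (1988).

\end{thebibliography}

\end{document}
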